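\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\Fillrad}{\mathrm{Fillrad}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\par\nobreak\smallskip}

\begin{document}

\title{The systole and maps to the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on every closed oriented manifold of dimension $n\geq 3$, neither the systole nor the filling radius bounds the hyperspherical radius from below. On tori, spheres, and all other manifolds of zero simplicial volume, this remains so when maps to the sphere are only required to contract $(n-2)$-dimensional volumes.
\end{abstract}

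\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{Introduction}

In this paper we compare three ways of measuring the size of a Riemannian metric $g$ on a closed, connected, oriented $n$-manifold $M$. The systole, $\sys(g)$, is the least length of a noncontractible loop (infinite if there is none). The filling radius, $\Fillrad(g)$, is recalled in the next section. The hyperspherical radius, $\HS(g)$, is the supremum of those $R$ for which $(M,g)$ has a smooth $1$-Lipschitz map of nonzero degree to the round $n$-sphere of radius $R$.

We call a smooth metric $g$ an {\em $\epsilon$-modification} of $g_0$ if the two agree outside an open set whose volume is less than $\epsilon$ in both metrics, and
$$\sys(g)\geq \sys(g_0),\qquad \Fillrad(g)\geq \tfrac13 \Fillrad(g_0).$$
Our main result is:

\begin{theorem}\label{main}
Let $n\geq 3$. For every metric $g_0$ on $M$ and every $\epsilon>0$, there is an $\epsilon$-modification $g$ of $g_0$ with $\HS(g)\leq\epsilon$.
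\end{theorem}

Contracting maps to spheres are central to the work of Gromov and Lawson on scalar curvature \cite{GL}. In \cite{Gr3} Gromov raised the problem of comparing this kind of largeness with others. A large hyperspherical radius forces a large filling radius and a large volume. For essential manifolds, such as tori, so does a large systole, by Gromov's inequalities \cite{Gr2}
\begin{equation}\label{gromov}
\sys(g)\leq 6\,\Fillrad(g)\leq C(n)\Vol(g)^{1/n}.
\end{equation}
This leads to the question whether the systolic inequality can be strengthened to
\begin{equation}\label{question}
\sys(g)\leq C(M)\,\HS(g).
\end{equation}

In two dimensions the answer was found by Guth \cite{Gu}. He proved (\ref{question}), with constant $4\pi$, for all oriented surfaces of positive genus. He also showed that on $S^2$ the hyperspherical radius is comparable to the Urysohn width, and hence to the filling radius. Letting the genus grow, he found surfaces of large width and small hyperspherical radius.

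In higher dimensions the closest result is due to Nabutovsky, Rotman and Sabourau \cite[Theorem 7.4]{NRS}. Building on \cite{Gu}, they produced metrics on $S^4$ with filling radius bounded below and hyperspherical radius tending to zero. As far as we know, (\ref{question}) has remained open for the tori $T^n$, $n\geq3$. Theorem \ref{main} shows that it fails for every $M$ of dimension at least three, even among metrics of almost optimal systolic ratio. The theorem also extends the result of \cite{NRS} from $S^4$ to all these manifolds, including $S^3$.

One can ask less of the map. The $k$-dilation of a smooth map $f$ is $\sup\|\Lambda^k df\|$, the largest factor by which it stretches $k$-dimensional volumes. Let $\HS_k(g)$ be the supremum of those $R$ for which some map of nonzero degree from $(M,g)$ to the sphere of radius $R$ has $k$-dilation at most $1$. The geometric mean of the $k$ largest singular values of $df$ does not increase with $k$, so
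$$\HS=\HS_1\leq \HS_2\leq\dots\leq \HS_n.$$
The radius $\HS_2$ is the one bounded by scalar curvature in Llarull's theorem \cite{Ll}. The radius $\HS_n$ is a constant multiple of $\Vol^{1/n}$, so (\ref{gromov}) says that (\ref{question}) holds with $\HS_n$ in place of $\HS$. We show that on tori it already fails for $\HS_{n-2}$. Recall that the simplicial volume $\|M\|$ is the infimum of the $\ell^1$ norms of the real singular cycles representing $[M]$. It vanishes whenever $\pi_1(M)$ is amenable \cite{Gr1}.

\begin{theorem}\label{main2}
Let $n\geq3$ and $\|M\|=0$. For every metric $g_0$ on $M$ and every $\epsilon>0$, there is an $\epsilon$-modification $g$ of $g_0$ with $\HS_{n-2}(g)\leq\epsilon$.
\end{theorem}

We do not settle the case of $\HS_{n-1}$, nor that of $\HS_k$ with $2\leq k\leq n-2$ when $\|M\|>0$.

To prove these theorems we enlarge $M$ to a complex $X$ in which $[M]$ cannot be detected by a contracting map to the sphere. We then place a skeleton of $X$ in a thin subset of $M$. Fix $g_0$ and a smooth triangulation $T_0$ of $M$. For a simplicial complex $X$ with vertex set $V$, let $y:X\to\R^V$ be the barycentric coordinates and $X^{(k)}$ the $k$-skeleton.

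An {\em $(L,e)$-extension} of $M$ is a finite connected simplicial complex $X$, with a length metric inducing its topology, which contains a linear subdivision of $T_0$ as a subcomplex (identified with $M$), together with a retraction $r:X\to M$, such that:
\begin{itemize}
\item[(a)] closed balls of radius at most $1$ in $X$ are contractible;
\item[(b)] $r:X\to(M,g_0)$ stretches the length of any curve in the closed $1$-neighborhood of $M$ by a factor of at most $L$;
\item[(c)] every simplex of $X$ has diameter at most $e$, and $g_0\leq e^2|dy|^2$ on every simplex of $M$.
\end{itemize}
Nothing is assumed about the stretching of $r$ far from $M$. Theorems \ref{main} and \ref{main2} will both be deduced from:

\begin{theorem}\label{realize}
Let $1\leq k\leq n-2$ and $L,\eta>0$. There is an $e>0$ such that for every $(L,e)$-extension $X$ there are an $\eta$-modification $g$ of $g_0$ and a piecewise linear map $\iota:M\cup X^{(k)}\to M$, equal to the identity on $M$, with
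$$\Vol_g(\iota|_\sigma)<\eta$$
for every simplex $\sigma$ of $M\cup X^{(k)}$ of dimension at least $k$.
\end{theorem}

The plan of first finding an obstruction in an auxiliary space and then imitating that space by a manifold is Guth's \cite{Gu}. Imitating a space by shortcuts along a graph in a manifold of dimension at least three goes back to Ferry and Okun \cite{FO} and, with control of the volume, to Ivanov \cite{Iv}. In our setting $X^{(k)}$ need not embed in $M$. It is enough that its double points have codimension two in $X^{(k)}$.

\subsection{Notation/Preliminaries}

We write $S^n$ for the unit sphere and $\omega$ for its volume form, normalized to have integral $1$. The volume of a map of a $j$-simplex is its $j$-dimensional volume, counted with multiplicity.

The map $i_g(x)=d_g(x,\cdot)$ is a distance preserving embedding of $(M,g)$ in $L^\infty(M)$. By definition \cite{Gr2}, $\Fillrad(g)$ is the infimum of those $\rho$ for which the integral class $[M]$ vanishes in the $\rho$-neighborhood of $i_g(M)$. It is positive.

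We use the following facts about CAT(1) spaces; see \cite[Chapters II.1, II.4, II.5 and II.11]{BH}. Their closed balls of radius less than $\pi/2$ are convex and contractible, and they have no closed local geodesics of length less than $2\pi$. Products and one point unions of CAT(1) spaces are CAT(1). A finite flag complex is CAT(1) when each simplex is given the all-right spherical metric. A compact length space which is locally CAT(1) is CAT(1) unless it contains an isometrically embedded circle of length less than $2\pi$.

Degrees will be computed with the next lemma.

\begin{lemma}\label{cocycle}
There is an $\eta_n>0$ with the following property. Let $X$ be a finite simplicial complex, let $1\leq k<n$, and let $B\supset X^{(k)}$ be a subcomplex. Suppose that $\psi:B\to S^n$ is Lipschitz on each simplex and that $\Vol(\psi|_\sigma)\leq\eta_n$ for all simplices $\sigma$ of $B$ with $k\leq\dim\sigma\leq n$. Then there is a real simplicial $n$-cocycle $c$ on $X$ with $|c(\sigma)|\leq1$ for all $\sigma$, and $c(\sigma)=\int_\sigma\psi^*\omega$ for $\sigma$ in $B$.
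\end{lemma}

\begin{proof}
By the isoperimetric inequality of Federer and Fleming \cite{FF}, an integral $j$-cycle of mass $m$ in $S^n$, $1\leq j<n$, bounds an integral current of mass at most $C(n)m$. For each oriented simplex $\sigma$ of $B$ with $k\leq\dim\sigma\leq n$, put $I(\sigma)=\psi_\#\sigma$. For the remaining simplices of dimensions $k+1,\dots,n$ we proceed by induction: $I(\partial\sigma)$ is a cycle, and we let $I(\sigma)$ be a filling given by the inequality. Every $I(\sigma)$ then has mass at most $C'(n)\eta_n$.

Put $c(\sigma)=I(\sigma)(\omega)$. If $\eta_n$ is small then $|c|\leq1$. Moreover, for each $(n+1)$-simplex $\tau$, the integral $n$-cycle $I(\partial\tau)$ has mass less than $\Vol(S^n)$, so it is zero. Hence $c$ is a cocycle.
\end{proof}

A {\em piecewise smooth metric} on a subdivision $T$ of $T_0$ is a family of smooth Riemannian metrics on the closed simplices of $T$ which agree on common faces.

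\begin{lemma}\label{smooth}
Let $h$ be a piecewise smooth metric on $T$ which equals $g_0$ outside a compact subset $Z$ of an open set $U$. There is a smooth metric $g$, equal to $g_0$ outside $U$, such that on every simplex $\sigma$ of $T$ we have $g\geq h$, and $\Vol_g(\sigma)-\Vol_h(\sigma)$ is as small as we wish.
\end{lemma}

\begin{proof}
Fix $\kappa>0$. For $x$ in an open simplex $\sigma$, write $v\in T_xM$ as $v'+v''$, with $v'$ tangent and $v''$ $g_0$-normal to $\sigma$. Put $q_x(v)=(1+\kappa)h(v')+b\,g_0(v'')$. On any simplex containing $x$ we have
$$h(v)\leq(1+\kappa/2)h(v')+(1+2/\kappa)h(v'').$$
So for one large constant $b$, every $q_x$ strictly dominates $h$ at $x$ on all such simplices. Also $q_x<b'g_0$, with $b'$ independent of $x$.

Choose a compact set $Z_\sigma$ in each open simplex $\sigma$. Extend $q_x$ smoothly to a neighborhood $O_x$ so small that on it $h\leq q_x\leq b'g_0$, that $q_x\leq(1+2\kappa)h$ along $\sigma$, and that $O_x$ misses $Z_\tau$ for $\tau\neq\sigma$. For $x\in Z$ we take $O_x\subset U$. For $x\notin Z$ we take $O_x$ disjoint from $Z$ and use $g_0$ in place of $q_x$. A partition of unity gives a smooth metric with $h\leq g\leq b'g_0$, with $g=g_0$ outside $U$, and with $g\leq(1+2\kappa)h$ on vectors tangent to $\sigma$ at points of $Z_\sigma$. It remains to take $\kappa$ small and then each $Z_\sigma$ of nearly full measure in $\sigma$.
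\end{proof}

\subsection{Proof of Theorem \ref{main}}

We assume Theorem \ref{realize} in this section and the next. We may suppose that $\epsilon<1$.

We need a theorem of Erd\H{o}s and Hajnal \cite{EH}. For all $m\geq2$, $q$ and $N$, there is a finite hypergraph whose edges have $m$ vertices each, which has no cycle of at most $N$ edges, and in which every coloring of the vertices by $q$ colors makes some edge monochromatic. Here a cycle means a cycle in the bipartite incidence graph of vertices and edges.

\step{Step 1: The extension}

We construct a $(1,e)$-extension for any given $e>0$. Let $g_1\geq g_0$ be a constant multiple of $g_0$ so large that $(M,g_1)$ is CAT(1). Let $T$ be a subdivision of $T_0$ whose simplices have $g_1$-diameter at most $e/2$ and satisfy $g_0\leq e^2|dy|^2$. Let $m$ be its number of vertices and $d$ the least $g_1$-distance between two of them. Take a hypergraph $H$ as above, with $q=2n+2$ and $N\geq\max(2,2\pi/d)$.

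Let $S$ be a tree made of segments of length $10$ with a common endpoint. It has one leg for each edge of $H$, and one additional leg. Give $Y=(M,g_1)\times S$ the product metric. Divide the legs into intervals of length at most $\min(1,e/2)$, and triangulate the resulting prisms without new vertices. We identify $M$ with the copy of $M$ at the tip of the additional leg. For an edge $E$ of $H$, let $M_E$ be the copy at the tip of its leg, and label the vertices of $M_E$ bijectively by the elements of $E$.

Let $X$ be obtained from $Y$ by identifying vertices with the same label, with the quotient length metric. Two edges of $H$ share at most one vertex, so $X$ is a simplicial complex. It satisfies (c), and each $[M_E]$ is homologous to $[M]$.

By homotopy extension, the identity of $M$ is homotopic to a map sending all the vertices of $T$ to a single point. Define $r$ to be the projection over the additional leg, and to follow this homotopy along every other leg. Then $r$ descends to $X$ and satisfies (b) with $L=1$.

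For (a) we show that $X$ is CAT(1). It is so locally, since near a labelled vertex it is a one point union of convex balls of $Y$. Suppose it contains an isometrically embedded circle of length less than $2\pi$. The circle cannot lift to $Y$, so it changes legs at some labelled vertex. It is too short to reach the center of $S$, so it changes legs only at labelled vertices, and it does so at least twice. Two consecutive such vertices are distinct and lie in one $M_E$, so the arc between them has length at least $d$. We obtain a closed walk without backtracking in the incidence graph of $H$ which uses at most $2\pi/d$ edges of $H$. This contradicts the choice of $N$.

\step{Step 2: The degree}

Apply Theorem \ref{realize} to this extension, with $k=1$, $L=1$, and $\eta$ a small multiple of $\epsilon$ depending only on $n$. Let $f:(M,g)\to S^n$ be smooth and $\epsilon^{-1}$-Lipschitz. We must show that $\deg f=0$.

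The $2n+2$ open coordinate hemispheres cover $S^n$. Color each labelled vertex $v$ by one that contains $f(\iota(v))$, and let $E$ be a monochromatic edge of $H$. Put $B=M\cup M_E\cup X^{(1)}$. Define $\psi:B\to S^n$ to be $f$ on $M$. On each other simplex of $B$, interpolate the values of $f\circ\iota$ at the vertices linearly in $\R^{n+1}$ and project radially to $S^n$.

Adjacent vertices have images at distance less than $\eta/\epsilon$. So for $\eta/\epsilon$ small, the interpolated simplices are well defined and have volume at most $\eta_n$. The simplices of $M$ have images of volume at most $\epsilon^{-n}\eta$, which is also at most $\eta_n$ once we require in addition that $\eta\leq\epsilon^n\eta_n$. Lemma \ref{cocycle} now gives
$$\deg f=c([M])=c([M_E])=\deg(\psi|_{M_E}).$$
The last degree is zero, because $\psi(M_E)$ lies in an open hemisphere. \qed

\subsection{Proof of Theorem \ref{main2}}

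\step{Step 1: The extension}

We find an $L$ such that, for every $e>0$, there is an $(L,e)$-extension in which $[M]$ is represented by a real simplicial cycle of $\ell^1$ norm less than $1$.

Order the vertices of $T_0$, and regard its fundamental cycle as a singular cycle $z_0$. Let $q$ be an integer, to be determined by $e$. Since $\|M\|=0$, there are real singular chains $z$ and $u$ with
$$z-z_0=\partial u,\qquad \|z\|_1<((n+1)!)^{-q-2}.$$
The singular simplices of $z_0$, $z$ and $u$, together with their faces, form a finite $\Delta$-complex $Y$ of dimension at most $n+1$. It contains a copy of $(M,T_0)$, and the tautological map $Y\to M$ is a retraction onto that copy. We discard all components of $Y$ other than the one containing the copy. This does not increase $\|z\|_1$.

Attach the triangulated collar $M\times[0,1]$ to this copy along $M\times\{1\}$, and call the result $X$. We identify $M$ with $M\times\{0\}$. Let $r$ be the projection on the collar and the tautological map on $Y$.

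The second barycentric subdivision of $X$ is a flag simplicial complex. We give it the all-right spherical metric, so that (a) holds. In this metric a simplex with no vertex in $M$ is at distance at least $\pi/2$ from $M$. Hence the closed $1$-neighborhood of $M$ lies in the collar, and (b) holds with an $L$ that depends only on $T_0$ and $g_0$.

Now subdivide barycentrically $q$ more times, keeping the metric. Condition (c) holds as soon as $q$ exceeds a number that depends only on $e$, $T_0$ and $g_0$, and not on $z$. Each barycentric subdivision multiplies the norm of an $n$-chain by at most $(n+1)!$. Thus the subdivided cycle $z'$ is homologous to $[M]$ in $X$ and has $\|z'\|_1<1$.

\step{Step 2: The degree}

Apply Theorem \ref{realize} with $k=n-2$ and $\eta=\min(\epsilon,\epsilon^n\eta_n)$. Let $f:(M,g)\to S^n$ have $k$-dilation at most $\epsilon^{-k}$. For $k\leq j\leq n$ its $j$-dilation is at most $\epsilon^{-j}\leq\epsilon^{-n}$. So Lemma \ref{cocycle} applies to $B=M\cup X^{(k)}$ and $\psi=f\circ\iota$, and
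$$|\deg f|=|c([M])|=|c(z')|\leq\|z'\|_1<1.$$
Hence $\deg f=0$. \qed

\subsection{Proof of Theorem \ref{realize}}

We will make the image of the $k$-skeleton small, and separate it from the rest of $M$ by a region which takes a long time to cross but has little volume.

Put $F=\Fillrad(g_0)$ and $\ell=F+\sys(g_0)$, omitting the systole if $M$ is simply connected. Put $D=10\ell$. Let $\gamma>0$ be less than $F/9$ and less than half the injectivity radius of $g_0$. Choose $0<\delta\leq1/3$ with
\begin{equation}\label{delta}
6\delta(1+nD)<\eta.
\end{equation}
Then choose $0<e\leq\delta$ so small that the number $e_1=2e(4n\ell/\delta+1)$ satisfies
\begin{equation}\label{mesh}
4^ne_1\leq\min(1/4,\gamma/L).
\end{equation}

Let $X$ be an $(L,e)$-extension, and put $K=X^{(k)}$. Unless we say otherwise, the simplices and skeleta of $M$ are those it has as a subcomplex of $X$. By uniform continuity there is an $e_2>0$ such that $r$ takes sets of diameter at most $4^ne_2$ to sets of $g_0$-diameter at most $\gamma$. Choose $A$ so large that, for $z,z'\in X$,
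\begin{equation}\label{A}
|y(z)-y(z')|\leq5\ell/A\quad\hbox{implies}\quad d_X(z,z')\leq e_2.
\end{equation}

\step{Step 1: General position}

By general position for maps \cite[Theorem 5.4]{RS}, we can approximate $r|_K$ by a finite-to-one piecewise linear map $\iota:K\to M$, equal to the identity on $M^{(k)}$, such that the closure $\Sigma$ of the set of points with more than one preimage is a polyhedron with
$$\dim\Sigma\leq2k-n\leq k-2.$$
In particular $\Sigma$ is empty if $k=1$. After composing $\iota$ with a small ambient isotopy fixing $M^{(k)}$ \cite[Theorem 5.3]{RS}, we also have
\begin{equation}\label{general}
\dim\big(\iota(K)\cap(M^{(k+1)}\setminus M^{(k)})\big)\leq2k+1-n<k.
\end{equation}
We take $\iota$ within $g_0$-distance $\gamma$ of $r|_K$, and extend it by the identity on $M$.

\step{Step 2: The metric}

Let $\phi:\R\to[0,1]$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Let $\mu\geq0$ be a piecewise linear function on $M$ with zero set $\Sigma$. For a small $s>0$, put $\zeta=1-\phi(\mu/s)$.

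Over the compact polyhedron $Q=\iota(K)\cap\{\mu\geq s/4\}$, the map $\iota|_K$ has a piecewise linear inverse, which we write $\iota^{-1}$. Extend $y\circ\iota^{-1}$ from $Q$ to a piecewise linear map $\beta$ from $M$ to the standard simplex of $\R^V$. Let $\theta=\sum\beta_v$, where the sum is over the vertices $v$ of $X$ that are not in $M$. Thus $0\leq\theta\leq1$.

Take a subdivision $T$ of $M$ in which $\iota(K)$ is a full subcomplex and on whose simplices $\mu$ and $\beta$ are linear. Let $\lambda$ be linear on the simplices of $T$, equal to $0$ at the vertices in $\iota(K)$ and to $1$ at the other vertices. Its zero set is $\iota(K)$. For a small $t>0$, to be chosen after $s$, $\beta$ and $T$, put
$$w=\zeta\,\phi(\lambda/t),\qquad U=\{\lambda<2t\}.$$
Let $a:[0,1]\to(0,1]$ be smooth and equal to $1$ on $[0,3/4]$, with $a(1)$ so small that $a(1)\iota^*g_0\leq\delta^2|dy|^2$ on $K$. We define a piecewise smooth metric on $T$ by
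\begin{equation}\label{metric}
h=a(w)\,g_0+w\big(4\delta^2+A^2(1-w)\theta\big)|d\beta|^2+D^2dw^2.
\end{equation}
It equals $g_0$ outside $\{\lambda\leq t\}$.

\step{Step 3: The volumes}

Adding $D^2dw^2$ to a metric multiplies its volume element by at most $1+D|dw|$. Also, a simplex of positive dimension has volume at most $2$ in the metric $|dy|^2$, and hence at most $6\delta$ in the metric $5\delta^2|dy|^2$.

First let $\sigma$ be a $k$-simplex of $X$. On $\sigma$ we have $w\circ\iota=\zeta\circ\iota$, and $\beta\circ\iota=y$ wherever this function is positive. Therefore $\iota^*h\leq5\delta^2|dy|^2$ where $\mu\circ\iota>s$, while on all of $\sigma$
$$\iota^*h\leq\iota^*g_0+(4\delta^2+A^2)|dy|^2+D^2d(\zeta\circ\iota)^2.$$
The zero set of the piecewise linear function $\mu\circ\iota$ has codimension at least two in $\sigma$. So the set $\{\mu\circ\iota\leq s\}$ has $|dy|^2$-volume $O(s^2)$, and on it $|d(\zeta\circ\iota)|=O(1/s)$. Thus
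$$\Vol_h(\iota|_\sigma)\leq6\delta+O(s),$$
uniformly in $\beta$, $T$ and $t$. We fix $s$ so that this is less than $\eta$ for all $\sigma$. Then we fix $\beta$ and $T$.

Next let $\tau$ be a simplex of $M$ of dimension $j>k$, and let $\Delta\subset\tau$ be a $j$-simplex of $T$. By fullness, $\Delta_0=\Delta\cap\iota(K)$ is a proper face of $\Delta$, possibly empty. We have $h\leq h_1+D^2dw^2$, where
$$h_1=g_0+(4\delta^2+A^2\theta)|d\beta|^2$$
does not depend on $t$. Since $|dw|\leq|d\zeta|+\zeta\,|d(\phi(\lambda/t))|$, the coarea formula for $h_1$ gives
$$\Vol_h(\Delta\cap U)\leq O(t)+D\int_0^1|\phi'(u)|\Big(\int_{\Delta\cap\{\lambda=tu\}}\zeta\,d\Vol_{h_1}\Big)du.$$
As $t\to0$ the right side tends to zero, unless $\Delta_0$ has codimension one in $\Delta$. In that case it tends to $D\int_{\Delta_0}\zeta\,d\Vol_{h_1}$.

Codimension one requires $j=k+1$, and then $\Delta_0\subset\partial\tau$ by (\ref{general}). On $\partial\tau\cap\{\zeta>0\}$ we have $\beta=y$ and $\theta=0$, so $h_1\leq5\delta^2|dy|^2$ there by (c). Such a $\tau$ has $k+2\leq n$ facets. Summing over $\Delta$, and adding the $g_0$-volume of $\tau$, we obtain in all cases
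$$\Vol_h(\tau)\leq6\delta+6nD\delta+o(1)\qquad(t\to0).$$
By (\ref{delta}) this is less than $\eta$ for small $t$. Since $n\geq k+2$, codimension one never occurs when $j=n$. So $\Vol_h(U)\to0$, and clearly $\Vol_{g_0}(U)\to0$.

For any sufficiently small $t$, Lemma \ref{smooth} now gives a smooth metric $g\geq h$, equal to $g_0$ outside $U$, which satisfies all the volume bounds in the theorem. It remains to estimate its systole and its filling radius.

\step{Step 4: The systole}

By (\ref{metric}), $w$ varies by at most $1/10$ along any curve of $g$-length at most $\ell$. Furthermore:
\begin{itemize}
\item[(i)] $g\geq g_0$ on $\{w<3/4\}$;
\item[(ii)] $\beta$ is locally $\delta^{-1}$-Lipschitz for $g$ on $\{w>1/4\}$;
\item[(iii)] $\beta$ is locally $(4/A)$-Lipschitz for $g$ on $\{1/4<w<3/4,\ \theta>1/2\}$.
\end{itemize}

Let $\pi:\{\lambda<1\}\to\iota(K)$ be the retraction which drops the barycentric coordinates of the vertices of $T$ outside $\iota(K)$ and normalizes the others. The displacement of $\pi$ on $\{\lambda\leq t\}$ tends to zero with $t$. So for small $t$ it maps the closure of $\{w>0\}$ into $Q$, and there we can define a continuous map $p=\iota^{-1}\circ\pi$ with values in $K$. Note that $y\circ p=\beta\circ\pi$. We take $t$ so small that, on this set,
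\begin{equation}\label{close}
d_{g_0}(x,r(p(x)))<2\gamma,\qquad \|\beta(x)-y(p(x))\|_1<\min\Big(\frac1{4n},\frac{\ell}{2A}\Big).
\end{equation}

We claim that every curve $\alpha$ in $\{w>1/4\}$ of $g$-length at most $\ell$ satisfies
\begin{equation}\label{short}
\mathrm{diam}_X\,p(\alpha)\leq e_1.
\end{equation}
By (ii) we can cut $\alpha$ into at most $4n\ell/\delta+1$ arcs, on each of which $\beta$ varies by at most $1/(4n)$. On such an arc, $y\circ p$ varies by less than $3/(4n)$. At the start of the arc some coordinate of $y\circ p$ is at least $1/(k+1)>1/n$, and this coordinate stays positive. So $p$ maps the arc into the star of a vertex, which has diameter at most $2e$. This proves (\ref{short}).

Now suppose that $M$ is not simply connected, and let $\alpha$ be a loop of $g$-length less than $\sys(g_0)$. It lies in $\{w<3/4\}$ or in $\{w>1/4\}$. In the first case it is contractible by (i). In the second case it is homotopic to $r\circ p\circ\alpha$ by (\ref{close}), and $p\circ\alpha$ is contractible in $X$ by (\ref{short}) and (a). Hence $\sys(g)\geq\sys(g_0)$.

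\step{Step 5: The filling radius}

We use Gromov's method of extending a map over the skeleta of a filling \cite{Gr2}. Suppose that $\Fillrad(g)<F/3$. Take a filling of $i_g(M)$ in a neighborhood of radius less than $F/3$, subdivide it finely, and move each vertex to a nearest point of $i_g(M)$. We obtain a finite $(n+1)$-dimensional simplicial complex $P$ in which $[M]=0$, containing as fine a triangulation of $M$ as we like. Each vertex of $P$ is assigned a point of $M$, the vertices of $M$ being assigned themselves, and adjacent vertices are assigned points at $g$-distance less than $2F/3$. We use the same letter for a vertex and its point. By the {\em geodesics of a simplex} of $P$ we mean minimizing $g$-geodesics between its vertices.

Let $P_+$ be the full subcomplex spanned by the vertices with $w\geq1/2$. The geodesics of a simplex $\sigma$ of $P_+$ lie in $\{w\geq0.4\}$. By (\ref{short}), the images of its vertices under $p$ form a set of diameter $d_\sigma\leq e_1$. We extend $p$ from the vertices to a map $\Phi:P_+\to X$, sending edges to minimizing geodesics. Suppose that the facets of a simplex of dimension at least two have images of diameter at most $b\leq1/2$. Then its boundary is mapped into a ball of radius $2b$, and by (a) we can extend over the simplex within that ball. By (\ref{mesh}) this works on every skeleton, and it gives
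$$\mathrm{diam}_X\,\Phi(\sigma)\leq4^nd_\sigma.$$

We claim that if a simplex $\sigma$ of $P_+$ is a face of a simplex not in $P_+$, then
\begin{equation}\label{frontier}
\mathrm{diam}_{g_0}\,r(\Phi(\sigma))\leq\gamma.
\end{equation}
Suppose first that $p$ takes some vertex of $\sigma$ within distance $1/2$ of $M$. Then any two points of $\Phi(\sigma)$ are joined by a curve of length at most $4^ne_1$ in the closed $1$-neighborhood of $M$, and (\ref{frontier}) follows from (b) and (\ref{mesh}).

Otherwise, by (\ref{short}), the images under $p$ of the geodesics of $\sigma$ stay at distance more than $1/4>e$ from $M$. They therefore lie in simplices with no vertex in $M$, and (\ref{close}) gives $\theta>1/2$ along these geodesics. Since $\sigma$ is a face of a simplex having a vertex with $w<1/2$, the geodesics also lie in $\{0.4\leq w\leq0.7\}$. By (iii) and (\ref{close}), the values of $y\circ p$ at the vertices of $\sigma$ differ by at most $5\ell/A$. So $d_\sigma\leq e_2$ by (\ref{A}), and (\ref{frontier}) follows from the choice of $e_2$.

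The map $p$ is uniformly continuous on $\{w\geq1/2\}$. So if the triangulation of $M$ in $P$ is fine enough, (\ref{frontier}) also holds for its simplices that lie in $P_+$. We may assume too that all its simplices have $g_0$-diameter at most $\gamma$.

Now define $\Psi:P\to L^\infty(M)$ as follows. On $P_+$ put $\Psi=i_{g_0}\circ r\circ\Phi$. At any other vertex $x$ put $\Psi(x)=i_{g_0}(x)$. A simplex $\tau$ not in $P_+$ is the join of its face in $P_+$, which may be empty, with its remaining vertices. We extend $\Psi$ linearly along this join.

The geodesics of such a $\tau$ lie in $\{w\leq0.7\}$. By (i), its vertices are at mutual $g_0$-distance less than $2F/3$. By (\ref{close}), (\ref{frontier}) and the convexity of balls in $L^\infty(M)$, the set $\Psi(\tau)$ lies within $2F/3+3\gamma$ of $i_{g_0}(x)$, for any vertex $x$ of $\tau$. The same estimates show that $\Psi|_M$ is within $4\gamma$ of $i_{g_0}$, so the linear homotopy between these two maps stays within $4\gamma$ of $i_{g_0}(M)$.

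Since $[M]=0$ in $P$, the class $[M]$ vanishes in the closed neighborhood of $i_{g_0}(M)$ of radius $2F/3+3\gamma<F$. This contradicts the definition of $F$. Hence $\Fillrad(g)\geq F/3$, and $g$ is an $\eta$-modification of $g_0$. \qed

\end{document}
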